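\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Num{\operatorname{Num}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Cliff{\operatorname{Cliff}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\ee{{\mathfrak e}}

\begin{document}

\title[The Koszul property and the quadrics of an Enriques surface]{The Koszul property and the quadrics containing an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homogeneous coordinate ring of a smooth linearly normal Enriques surface $S\subset\PP^r$ is Koszul if and only if $S$ contains no plane cubic curve, with one exception: a family of surfaces of degree $16$ whose ring is quadratic but not Koszul. We also determine exactly when the quadrics containing $S$ generate the ideal of the union of $S$ and the planes of its plane cubics. This always happens if $\deg S\geq16$, and the bound is sharp.
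\end{abstract}

\maketitle

\section{Introduction}

The quadrics containing a projective variety raise two natural questions. If they cut out the variety, one asks whether its homogeneous coordinate ring is Koszul, that is, whether the residue field has a linear free resolution over it. If they do not, one asks which ideal they generate. Canonical curves are the model case: the second question is answered by the theorem of Enriques, Babbage and Petri, and the ring is Koszul as soon as it is quadratic \cite{vf,po}. For other curves this last implication can fail \cite{st}.

We study both questions for a smooth linearly normal complex Enriques surface $S\subset\PP^r$. Let $L=\O_S(1)$. Then $L^2\geq10$ and $\phi(L)\geq3$ (see Def.~\ref{phi}), and $S$ contains plane cubics exactly when $\phi(L)=3$. Giraldo, Lopez and Mu\~noz \cite[Thm.~1.1]{glm} proved that, if $L^2\geq12$, then $S$ is projectively normal and its ideal is generated by quadrics and cubics. Knutsen and Lopez \cite[Thm.~1.1]{kl} proved that $S$ is scheme-theoretically an intersection of quadrics if and only if $\phi(L)\geq4$. For $\phi(L)=3$ and $L^2\geq18$ they showed that, apart from certain special polarizations of degree $18$, the quadrics meet in $S$ and the planes of its plane cubics. Gallego and Purnaprajna \cite[\S3]{gp} obtained the Koszul property for sums of two ample base-point free line bundles satisfying a numerical condition. A criterion for property $N_p$ in large degree, conditional on the secant conjecture, is in \cite[Thm.~B]{akl}.

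Our result is the following (the two exceptional types are described in Def.~\ref{types}).

\begin{thm}\label{main}
Let $S\subset\PP^r$ be a smooth linearly normal nondegenerate Enriques surface, let $L=\O_S(1)$, and let $T$ be the union of $S$ and the planes spanned by the plane cubic curves on $S$.
\begin{itemize}
\item[(i)] The homogeneous coordinate ring of $S$ is Koszul if and only if $\phi(L)\geq4$ and $L$ is not of Segre type. If $L$ is of Segre type, the ideal of $S$ is still generated by quadrics.
\item[(ii)] Suppose that $L^2\geq16$, or that $L^2=14$ and $L$ is not of conic type. Then the quadrics containing $S$ generate the homogeneous ideal of $T$, and $T$ is arithmetically Cohen--Macaulay. The number of minimal cubic generators of the ideal of $S$ equals the number of plane cubics on $S$, which is $0$, $2$ or $4$.
\item[(iii)] In all remaining cases the intersection of the quadrics containing $S$ is strictly larger than $T$ as a set.
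\end{itemize}
\end{thm}

Both exceptional types occur (Remark \ref{exist}). Part (i) strengthens \cite[Thm.~1.1(ii)]{kl}. Part (ii) makes \cite[Thm.~1.1(iii)]{kl} ideal-theoretic and settles the cases of degree $16$ and $18$ left open there, and (iii) shows that its range is optimal.

The proofs rest on suitable decompositions $L\sim A+B$. If $\phi(L)\geq4$ both summands are base-point free, and we adapt the method of \cite{gp}. If $\phi(L)=3$, then $|B|$ has two base points, and we show that a cubic containing $S$ is determined, modulo the quadrics, by its differentials at these points. Section \ref{prel} contains these results, and Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminary results}\label{prel}

Throughout, $K=K_S$, $V=H^0(L)$, $P=\Sym V$, $I\subset P$ is the ideal of $S$ and $R=P/I$. Products of sections on $S$ are written by juxtaposition, while $*$ is the product in $P$ and in its quotients. The degree of a divisor is its intersection number with $L$.

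\begin{defn}\label{phi}
We write $\sim$ and $\equiv$ for linear and numerical equivalence. A {\bf nodal curve} is a smooth rational curve on $S$. A class $D\in\Num S$ with $D.L>0$ is {\bf positive} if $D^2>0$ and {\bf isotropic} if $D^2=0$. For $D$ positive, $\phi(D)$ is the minimum of $D.G$ over all isotropic $G$. A {\bf half-fibre} is an effective divisor whose class is isotropic, primitive and nef.
\end{defn}

We use the following standard facts \cite[Chapters II--V]{cd}. Here $D$ is positive, and also nef in (F2) and (F3).
\begin{itemize}
\item[(F1)] $\phi(D)^2\leq D^2$. A primitive nef isotropic class contains exactly two half-fibres, $E$ and $E'\sim E+K$. They are disjoint and reduced, and $K_{|E}$ is nontrivial.
\item[(F2)] $H^1(D)=H^2(D)=0$ and $h^0(D)=D^2/2+1$. The system $|D|$ is base-point free if and only if $\phi(D)\geq2$. If $\phi(D)\geq3$, it is an embedding away from the nodal curves orthogonal to $D$.
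\item[(F3)] $|D|$ has a fixed component only if $D\sim2E+\Delta$, with $E$ a half-fibre, $\Delta$ nodal and $E.\Delta=1$; in that case $|D+K|$ has none. If $|D|$ has no fixed component and $D.E=1$ for a half-fibre $E$, its base scheme consists of two reduced points, which are smooth points of $E$ and of $E'$.
\end{itemize}
If $E,F$ are half-fibres with $E.F=1$, then by (F3) the pencil spanned by $E+F'$ and $E'+F$ has no fixed component. Hence $E$ and $F$ have no common component. An isotropic class of degree $\phi(L)$ is primitive, and it is nef because otherwise a reflection would lower its degree. So the plane cubics on $S$ are the half-fibres of degree $3$.

\begin{lemma}\label{elem}
Let $D$ be a positive class, $E$ a half-fibre and $\Delta$ a nodal curve.
\begin{itemize}
\item[(i)] If $\phi(D)=1$, then $D\equiv kF_1+F_2$ with $F_1,F_2$ isotropic, $D.F_1=F_1.F_2=1$ and $D^2=2k$. If moreover $D.E=2$ and $D^2\geq4$, then $D\equiv2F_1+E$.
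\item[(ii)] If $k=D.\Delta\neq0$, then $D+\operatorname{sgn}(k)\Delta$ is positive, has square $D^2+2|k|-2$, and its $\phi$ is at least $\phi(D)$.
\item[(iii)] If $D.E=\phi(D)$ and $E.\Delta>0$, then $D.\Delta\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose $F_1$ with $D.F_1=1$ and put $F_2=D-kF_1$. If $D.E=2$, then $F_1.E\geq1$, so $k\geq2$ forces $k=2$ and $F_2.E=0$. The reflection $D+(D.\Delta)\Delta$ of $D$ is positive and has the same $\phi$ as $D$. This gives (iii). It also gives (ii), since the class in question lies on the segment between $D$ and its reflection.
\end{proof}

Three sections of a line bundle $A$ on a surface, without common zeros, give for every coherent sheaf $\G$ an exact Koszul complex
\begin{equation}\label{kos}
0\to\G(-2A)\to\G(-A)^{3}\to\G^{3}\to\G(A)\to0.
\end{equation}
This yields the lemma of Castelnuovo and Mumford in the following form.

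\begin{lemma}\label{cm}
If $H^1(\G(-A))=H^2(\G(-2A))=0$, the map $H^0(\G)^3\to H^0(\G(A))$ is surjective. If $H^1(\G(-2A))=0$, its kernel is the image of $H^0(\G(-A))^3$.
\end{lemma}

The next proof uses Lazarsfeld's iterated kernel bundles and factors multiplication maps as in \cite[\S\S2--3]{gp}. We need it for summands that may fail to be ample.

\begin{prop}\label{crit}
Suppose that $L\sim A+B$ with $A,B$ positive and base-point free, $A.L\leq B.L<2A.L$ and $B\not\sim A+K$. Then $R=\bigoplus_kH^0(kL)$ and this ring is Koszul.
\end{prop}

\begin{proof}
Let $\D$ be the set of divisor classes $iA+jB+\varepsilon K$ with $i,j\geq0$, $i+j>0$ and $\varepsilon\in\{0,1\}$. Starting from $M_0=\O_S$, we construct vector bundles $M_n$ such that
\begin{itemize}
\item[(a)] $H^1(M_n(D))=0$ for all $D\in\D$;
\item[(b)] $H^2(M_n(G))=0$ whenever $H^2(G)=0$ and $G+L\in\D$.
\end{itemize}
Given $M_n$, put $\F=M_n(L)$. We claim that $\mu_D:H^0(\F)\otimes H^0(D)\to H^0(\F(D))$ is surjective for all $D\in\D$.

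Let $D=A+\varepsilon K$. Our hypotheses give $H^2(B-A)=0$. Hence $H^1(\F(-D))=0$ by (a) and $H^2(\F(-2D))=0$ by (b), and Lemma \ref{cm} applies.

Let $D=B+\varepsilon K$. If $H^2(A-B)=0$ we argue in the same way. Otherwise there is a nonzero divisor $N\in|K+B-A|$. Two sections of $D$ without common zeros on $N$ give
\[0\to M_n(A+\varepsilon K)_{|N}\to\F_{|N}^{2}\to\F(D)_{|N}\to0.\]
The divisor $G=A+\varepsilon K-N\equiv2A-B$ has positive degree and $G+L\in\D$. So (a) and (b) show that the first sheaf has no $H^1$. Also $H^1(\F(-N))=H^1(M_n(2A+K))=0$. Therefore the image of $\mu_D$ surjects onto $H^0(\F(D)_{|N})$. It contains $H^0(\F(D-N))$ by the previous case, because $D-N\equiv A$. Thus $\mu_D$ is onto.

Any other $D\in\D$ is of the form $D'+C$ with $D'\in\D$ and $C\in\{A,B\}$. The divisor $D'+L-2C$ has degree at least $2A.L-B.L>0$. By (a) and (b), Lemma \ref{cm} applies to $\F(D')$ and $C$, and the claim follows by induction on $i+j$.

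As $\mu_{kL}$ is onto for all $k\geq1$, the bundle $\F$ is globally generated. Let $M_{n+1}$ be the kernel of $H^0(\F)\otimes\O_S\to\F$. It satisfies (a) by the claim, and (b) by (a) for $M_n$. The case $n=0$ of the claim gives $R=\bigoplus_kH^0(kL)$. The modules $\mathcal M_n=\bigoplus_{k\geq1}H^0(M_n(kL))$ satisfy $\mathcal M_0=R_+$ and
\[0\to\mathcal M_{n+1}\to H^0(M_n(L))\otimes R\to\mathcal M_n(1)\to0.\]
These sequences splice to a linear resolution of $\CC$.
\end{proof}

We now fix coordinates on $\Num S$. Put $\phi=\phi(L)$, let $E$ be a half-fibre of degree $\phi$, and let $F$ be an isotropic class with $E.F=1$. Then $\Num S=\ZZ E\oplus\ZZ F\oplus\Lambda$, where $\Lambda$ is the lattice $E_8$ with reversed sign. We write $\langle\ ,\ \rangle$ and $|\ |$ for the positive definite form on $\Lambda$, and
\[L\equiv eE+\phi F+v,\qquad e=L.F,\quad v\in\Lambda.\]
For $D_i=c_iE+y_iF+w_i$ with $y_i>0$ one computes
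\begin{equation}\label{id}
\frac{2D_1.D_2}{y_1y_2}=\frac{D_1^2}{y_1^2}+\frac{D_2^2}{y_2^2}+\Big|\frac{w_1}{y_1}-\frac{w_2}{y_2}\Big|^2.
\end{equation}
In terms of an orthonormal basis $\epsilon_1,\dots,\epsilon_8$, the lattice $\Lambda$ consists of the vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum. Its covering radius is $1$, and its isometry group is transitive on the vectors of norm $4$ and on the primitive vectors of norm $8$ (see \cite[Ch.~4]{cs}).

\begin{defn}\label{types}
We say that $L$ is {\bf of Segre type} if $L\sim2A+K$ with $A^2=4$; then $L^2=16$ and $\phi(L)=4$. We say that $L$ is {\bf of conic type} if $L^2=14$ and $L+K-\mathcal E$ is effective, where $\mathcal E$ is the sum of the plane cubics on $S$.
\end{defn}

\begin{lemma}\label{dec4}
If $\phi\geq4$ and $L$ is not of Segre type, there is a decomposition $L\sim A+B$ as in Proposition \ref{crit}.
\end{lemma}

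\begin{proof}
If $L\sim2A$, take $B=A$. So we may assume that $L^2\geq24$ if $L$ is divisible by $2$ in $\Num S$. We first find $\delta\in L+2\Num S$ such that both classes $D=(L\pm\delta)/2$ are positive and satisfy
\begin{equation}\label{goal}
D^2>L^2/9,\qquad\phi(D)\geq2.
\end{equation}
By adding a multiple of $2E$ to $\delta$ we always arrange that $|\delta.L|\leq\phi$. With $d=-\delta^2$ we have
\begin{equation}\label{low}
4D^2\geq L^2-2|\delta.L|-d.
\end{equation}
In all cases below $D.E>0$, so $D$ is positive once $D^2>0$. If $D$ is positive and $\phi(D)=1$, Lemma \ref{elem}(i) gives $2D.L\geq(D^2+2)\phi$. Since $2D.L-4D^2=d\mp\delta.L$, this implies
\begin{equation}\label{bad}
|\delta.L|+d\geq2\phi+(\phi-4)D^2.
\end{equation}

Suppose that $\phi$ is odd, so $L^2\geq26$. Take $\delta=cE+F+w$, with $w\in v+2\Lambda$ and $|w-v/\phi|\leq2$. By \eqref{id} we have $d\leq6+L^2/25$, so \eqref{low} gives $4D^2\geq\frac{24}{25}L^2-2\sqrt{L^2}-6$. This exceeds $8$, and it exceeds $\frac49L^2$ if $L^2\geq36$. Hence $D^2\geq4$ and $D^2>L^2/9$. This is incompatible with \eqref{bad}, which would give $D^2\leq1+L^2/25$.

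Suppose that $\phi$ is even. If $L$ is not divisible by $2$ in $\Num S$, take $\delta=cE+w$ with $w\in v+2\Lambda$ and $d=|w|^2\leq4$. If $L\equiv2A_0$, put $u=v/2$. Among any four coordinates of $u$, two have a difference not congruent to $\pm1$ modulo $\phi/2$. So there are two orthogonal roots $\rho=\epsilon_i-\epsilon_j$ with $\langle\rho,u\rangle\not\equiv\pm1\pmod{\phi/2}$, and one of them is not in $u+2\Lambda$. With this root take $\delta=2\alpha$, where $\alpha=cE+\rho$. Then $d=8$ and $\alpha.A_0\neq\pm1$.

If $\phi\geq6$, then $L^2\geq36$, and $L^2\geq40$ when $d=8$. So \eqref{low} gives $4D^2\geq\frac23L^2-d>\frac49L^2$, while \eqref{bad} would give $3\phi\leq16$.

If $\phi=4$ and $d\leq4$, we can arrange that $|\delta.L|+d\leq6$. This is clear for $d\leq2$. For $d=4$ we may assume that $v=2u$ with $u\in\epsilon_1+\Lambda$, and we may take $w=2\epsilon_i$ for any $i$. Then $\delta.L=4(c-u_i)$, where $c\equiv e\pmod2$. If the $u_i$ are not integers we get $|\delta.L|=2$. Otherwise they have odd sum, so some $u_i$ has the parity of $e$, and we get $\delta.L=0$. Now \eqref{low} gives $4D^2\geq L^2-10>0$, and \eqref{bad} fails. Hence $\phi(D)\geq2$ and $D^2\geq4$, and \eqref{goal} follows.

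If $\phi=4$ and $d=8$, then $\alpha.A_0=0$. So $D^2=A_0^2-2$ is at least $4$ and larger than $L^2/9$. As $D.E=2$ and $u\pm\rho\notin2\Lambda$, Lemma \ref{elem}(i) gives $\phi(D)\geq2$.

Call the two classes $A$ and $B$. Suppose that one of them, say $A$, has $A.\Delta=-a<0$ for a nodal curve $\Delta$. Then $B.\Delta=a+L.\Delta$, and we replace $(A,B)$ with $(A-\Delta,B+\Delta)$. By Lemma \ref{elem}(ii) this preserves positivity and \eqref{goal}, and it increases $(A-B)^2$ by $4(2a+L.\Delta-2)>0$. So the positive integer $A.B$ decreases, and after finitely many steps $A$ and $B$ are nef, hence base-point free.

At the end $A\not\equiv B$. Otherwise $L\equiv2A_0$, and each step increases $(A-B)^2$ by at least $8$, starting from $-8$. There is then exactly one step, with $L.\Delta=2$ and $\alpha\equiv\pm\Delta$, which contradicts $\alpha.A_0\neq\pm1$. Finally, \eqref{goal} and the Hodge index theorem give $A.L,\,B.L>L^2/3$. It remains to order $A,B$ by degree and to lift them to line bundles with sum $L$.
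\end{proof}

\begin{lemma}\label{dec3}
Let $\phi=3$ and $L^2\geq14$, and choose $F$ so that $e=L.F$ is minimal. If $e\geq4$, the plane cubics on $S$ are $E,E'$. If $e=3$, which is the case when $L^2=14$, they are $E,E',F,F'$. There is a decomposition $L\sim A+B$ such that:
\begin{itemize}
\item[(i)] $A$ is positive and base-point free, and $B\equiv jE+F$ is nef without fixed components, where $j\geq1$, and $j=1$ if $e=3$ or $L^2=16$;
\item[(ii)] $H^0(K+A-2B)=0$;
\item[(iii)] $H^0(A)\otimes V\to H^0(A+L)$ is surjective if and only if $L$ is not of conic type.
\end{itemize}
If $L^2=16$ and $F$ is nef, the pair $(A+K,B+K)$ has the same properties.
\end{lemma}

\begin{proof}
The isotropic classes meeting $E$ once are $F_w=\frac12|w|^2E+F+w$ for $w\in\Lambda$, and $6L.F_w=L^2+|v-3w|^2$. So $v$ is a shortest vector of $v+3\Lambda$. It follows that $|v|^2\leq8$, that $|\langle v,\rho\rangle|\leq3$ for every root $\rho$, and that $v\notin2\Lambda$ unless $v=0$. Note that $L^2=6e-|v|^2$. By the Hodge index theorem two distinct isotropic classes of degree $3$ have product $1$, and three of them would give $6L^2\leq81$. This proves the assertion on plane cubics.

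Put $i=2$ if $|v|^2\leq4$ and $i=3$ otherwise, and let $j=e-i\geq1$. Take $A\equiv iE+2F+v$ and $B\equiv jE+F$. Then $A^2\in\{4,6,8\}$, and $\phi(A)=2$ by Lemma \ref{elem}(i). By Lemma \ref{elem}(iii), to see that $A$ and $B$ are nef it suffices to test them on nodal curves $\Delta\equiv kE+\rho$, with $\rho$ a root. Here $L.\Delta=3k-\langle v,\rho\rangle\geq1$, so $B.\Delta=k\geq0$ and $A.\Delta\geq\max\{1-k,2k-3\}\geq0$.

By (F3) we can choose the line bundle $B$ without fixed components, and we put $A=L-B$. If $j=1$ and $F$ is nef, both choices of $B$ are allowed. If $e=3$ and $v=0$, we make the choice with $L\sim3B$. Now $(A-2B).L=3(i-2j)-|v|^2$ is negative except in this last case, where $A\sim2B$. This gives (i) and (ii).

For (iii), put $N=K+A-B$. Then $N.L=A^2-2j$, $N.E=1$ and $h^0(N)=h^2(B-A)$. Suppose first that $A^2\geq6$. A moving part is either composed with a genus one pencil or nef and positive. By the Hodge index theorem, a system with $h^0\geq2$ thus has degree at least $6$, and one with $h^0\geq3$ has degree at least $8$. Hence $h^0(N)\leq A^2/2-2$. For a smooth $C\in|A|$ this says that
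\[h^1((L-A)_{|C})=h^0(N)\leq h^0(A_{|C})-2.\]
By Green's $H^0$-lemma \cite[Thm.~4.e.1]{gr1}, this inequality implies that $H^0(A_{|C})\otimes H^0(L_{|C})\to H^0((A+L)_{|C})$ is onto. Since $H^1(\O_S)=H^1(B)=0$, the map in (iii) is onto as well.

Now suppose that $A^2=4$. By \eqref{kos}, the cokernel of the map in (iii) is $H^2(B-A)$. If $N$ is effective, then $j=1$, $N.L=2$ and $L^2\in\{14,16\}$. If $L^2=16$, then $N^2=-4$, so $N$ consists of two disjoint lines. Each of them has intersection $-2$ with $N$, which is impossible because $N\equiv L-2B$. If $L^2=14$, then $A^2=4$ and $\mathcal E\sim2B$, so $N$ is effective exactly when $L$ is of conic type.
\end{proof}

The key to the case $\phi=3$ is the following.

\begin{prop}\label{loc}
Let $L\sim A+B$ be as in Lemma \ref{dec3}, with $L$ not of conic type, and let $Z$ be the base scheme of $|B|$. If a cubic $f\in I_3$ is singular at both points of $Z$, then $f\in V*I_2$.
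\end{prop}

\begin{proof}
Let $U\subseteq H^0(A)$ be a base-point free net. Let $\ee$ be the exceptional divisor of the blow-up $\widetilde S$ of $S$ along $Z$. Choose $b_1,b_2,b_3\in H^0(B)$ that generate $B-\ee$ on $\widetilde S$, and let $U'$ be their span. Put $W=UU'\subseteq V$.

We have $H^1(\I_Z(2B))=0$. Indeed, if $Z_1\supseteq Z$ is the intersection of two general members of $|B|$, the Koszul resolution of $\I_{Z_1}$ gives $H^1(\I_{Z_1}(2B))=0$. Also $H^1(\I_Z(B+L))=0$, as $B+L$ is very ample. Lemma \ref{cm} now gives
\begin{equation}\label{prod}
\begin{gathered}
H^0(\I_Z(B+L))=U'V,\qquad H^0(\I_Z(2L))=UU'V=WV,\\
H^0(2A+L)=UH^0(A+L)=UH^0(A)V.
\end{gathered}
\end{equation}
For the first equality we work on $\widetilde S$, where $H^1(A+\ee)=0$, and $H^2(A-B+2\ee)=0$ because $(B-A).E<0$. The second uses Lemma \ref{dec3}(ii) and the third uses Lemma \ref{dec3}(iii).

Let $Q=P/(I_2)$, so that $Q_2=H^0(2L)$. We claim that the subspace $W*H^0(\I_Z(2L))$ of $Q_3$ injects into $R_3$. We use that, for $a,a'\in H^0(A)$ and $b,b'\in H^0(B)$,
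\begin{equation}\label{minor}
(ab)*(a'b')=(a'b)*(ab')\quad\text{in }Q.
\end{equation}

By Lemma \ref{cm} and \eqref{prod}, the map $U\otimes H^0(\I_Z(2L))\to H^0(\I_Z(A+2L))$ is onto, and its kernel is spanned by the tensors $a\otimes a'b'l-a'\otimes ab'l$ with $a,a'\in U$, $b'\in U'$ and $l\in V$. By \eqref{minor}, each $b\in U'$ therefore defines a linear map
\[\psi_b:H^0(\I_Z(A+2L))\to Q_3,\qquad\psi_b(aq)=(ab)*q.\]
An element of $W*H^0(\I_Z(2L))$ has the form $\sum\psi_{b_k}(u_k)$, and its image in $R_3$ is $\sum b_ku_k$. Suppose that this image is zero. Since $H^1(\widetilde S,3A+\ee)=0$, Lemma \ref{cm} shows that $(u_1,u_2,u_3)$ is a combination of Koszul relations with coefficients in $H^0(2A+L)$. By \eqref{prod}, our element is then a sum of terms
\[\psi_b(b'aa'l)-\psi_{b'}(baa'l)=\big((ab)*(a'b')-(ab')*(a'b)\big)*l,\]
with $a\in U$ and $a'\in H^0(A)$. These vanish by \eqref{minor}, and the claim is proved.

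Choose coordinates in which $Z$ consists of two coordinate points. Since $f$ is singular at both, each of its monomials has the form $l*q$, where the linear form $l$ and the quadric $q$ vanish on $Z$. By \eqref{prod} the class of $q$ lies in $W*V$. So the class of $f$ in $Q_3$ lies in $W*H^0(\I_Z(2L))$, and it is zero by the claim.
\end{proof}

\begin{rem}\label{exist}
Polarizations of Segre type exist on every Enriques surface without nodal curves: take any positive $A$ with $A^2=4$ and $\phi(A)=2$.

If $L$ is of conic type, the divisor $N$ above is a conic, so $S$ contains a nodal curve. Conversely, let $S$ be a general nodal Enriques surface, so that all its nodal curves are congruent modulo $2\Num S$ \cite[\S4]{dm}. The isometries of $\Num S$ preserving the positive cone are transitive on classes of square $-2$, and $N^2=-2$ in degree $14$. So there is a positive $L_0\sim2B_0+K+\Delta$ with $L_0^2=14$ and $\phi(L_0)=3$, where $\Delta$ is nodal and $B_0$ is numerically the sum of the two isotropic classes computing $\phi(L_0)$. Reflections in nodal curves carry $L_0$ to a nef divisor $L\sim2B+K+N$, with $N$ or $-N$ effective. Since $L.N=2$, it is $N$. No nodal curve $\Delta_1$ is orthogonal to $L$, for $(L+\Delta_1)/2$ would be a class of square $3$. Thus $L$ is very ample and of conic type.
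\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of {\rm(i)}]
If $\phi=3$, every quadric containing $S$ contains the plane of a plane cubic, so $R$ is neither quadratic nor Koszul. If $\phi\geq4$ and $L$ is not of Segre type, $R$ is Koszul by Lemma \ref{dec4} and Proposition \ref{crit}.

Now let $L\sim A+B$ with $A^2=4$ and $B=A+K$. Both $|A|$ and $|B|$ are base-point free nets. We have $H^1(B-A)=0$, and the map $H^2(B-2A)\to H^2(B-A)^3$ coming from \eqref{kos} is dual to the isomorphism $H^0(\O_S)^3\to H^0(A)$. So $H^0(A)\otimes H^0(B)\to V$ is onto, hence bijective. Thus $S$ lies on the Segre variety $\Sigma=\PP^2\times\PP^2\subset\PP^8$. Let $J$ be the ideal of $S$ in the coordinate ring $R_\Sigma$ of $\Sigma$. By projective normality, $\dim J_2=36-33=3$ and $\dim J_3=100-73=27$.

The $6$-dimensional spaces $\Sym^2H^0(A)$ and $\Sym^2H^0(B)$ both lie in the $9$-dimensional space $H^0(2A)$. So there are independent conics $q_1,q_2,q_3$ on the first factor and $q_1',q_2',q_3'$ on the second with $q_k=q_k'$ on $S$. The three $2\times2$ minors of the matrix with rows $(q_k)$ and $(q_k')$ are independent, hence a basis of $J_2$. They cut out $S$ in $\Sigma$ by \cite[Thm.~1.1(ii)]{kl}. So they generate an ideal of height $2$ in the bigraded polynomial ring, and by the Hilbert--Burch theorem their syzygies are generated in bidegrees $(4,2)$ and $(2,4)$. There are none in bidegree $(3,3)$, whence $\dim V*J_2=27$ and $V*J_2=J_3$. As $I$ is generated in degree at most $3$, it is generated by quadrics.

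The quadratic dual of a commutative quadratic algebra is the enveloping algebra of a graded Lie superalgebra generated in degree $1$ \cite[Ch.~1]{pp}. The surjection $R_\Sigma\to R$ is bijective in degree $1$, so it induces a surjection $R^!\to R_\Sigma^!$. By the Poincar\'e--Birkhoff--Witt theorem, the quotient of the Hilbert series of $R^!$ by that of $R_\Sigma^!$ has nonnegative coefficients. The ring $R_\Sigma$ is Koszul, and
\[H_{R_\Sigma}(t)=\frac{1+4t+t^2}{(1-t)^5},\qquad H_R(t)=\frac{(1+3t)^2}{(1-t)^3}.\]
If $R$ were Koszul, that quotient would be
\[\frac{H_{R_\Sigma}(-t)}{H_R(-t)}=\frac{1-4t+t^2}{(1+t)^2(1-3t)^2}=1+3t^2-3t^4+\cdots,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The ring $R$ is Cohen--Macaulay of regularity $2$, by projective normality and the vanishing of $H^1(kL)$ for all $k$ and of $H^2(\O_S)$. If $\phi\geq4$, then $T=S$ and (ii) follows from (i). So let $\phi=3$, and take $A,B,Z$ as in Proposition \ref{loc}. Let $m\in\{2,4\}$ be the number of plane cubics and $I_T$ the ideal of $T$. For the plane $\Pi$ of a plane cubic, let $P_\Pi$ be its coordinate ring and $f_\Pi$ the equation of the cubic.

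We represent points $z\in S$ by vectors of $V^*$, so that $df_z\in V$ for $f\in P$. By (F3), each plane cubic contains exactly one point of $Z$ and is smooth there. If $e=3$ we name $F$ so that $B\sim E+F$. Then $|B|$ is spanned by $E+F$ and $E'+F'$, and $Z=(E\cap F')\cup(E'\cap F)$.

\smallskip
\noindent{\it Step 1: $I/I_T\cong\bigoplus_\Pi P_\Pi(-3)$.}

Restriction to the planes embeds $I/I_T$ in $\bigoplus f_\Pi P_\Pi$. Given a plane cubic $C$, we must find $f\in I_3$ that vanishes on all the planes except that of $C$. Write $Z=\{z,z'\}$ with $z\in C$. Choose $b\in H^0(B)$ that vanishes on no component of $C$, but vanishes on the second plane cubic through $z$ if there is one. Choose $a,a'\in H^0(A)$ with $a(z)=0\neq a'(z)$ and $a_{|C}\neq0$. Choose $w\in H^0(L+B)$ with $w(z')=0\neq w(z)$. Lift $aw$ and $a'w$ to $q,q'\in P_2$ and put
\[f=(ab)*q'-(a'b)*q\in I_3.\]
Then $df_{z'}=0$, and $df_z$ is a nonzero multiple of $ab$. Now $f_{|\Pi}$ is a scalar multiple of $f_\Pi$, and it is nonzero exactly when its differential at the point of $Z$ on that cubic is nonzero. So $f$ is as required.

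\smallskip
\noindent{\it Step 2: $(I_T)_3=V*I_2$.}

We show that every linear functional $\tau$ on $I_3$ that vanishes on $V*I_2$ also vanishes on $(I_T)_3$. By Proposition \ref{loc},
\begin{equation}\label{tau}
\tau(f)=\sum_{z\in Z}\lambda_z(df_z)
\end{equation}
for some $\lambda_z\in V^*$. Taking $f=l*q$ with $q\in I_2$, we see that $\lambda_z$ belongs to
\[\Theta_z=\{\lambda\in V^*:\lambda(dq_z)=0\text{ for all }q\in I_2\}.\]
Let $\TT_z\subseteq\Theta_z$ be spanned by the affine tangent space of $S$ at $z$ and by the cones over the planes of the cubics through $z$. It suffices to find an expression \eqref{tau} with $\lambda_z\in\TT_z$. There are three cases.

\smallskip
{\it Case $e=3$.} The two plane cubics through $z$ have sum numerically equivalent to $B$. So their planes span a subspace of $V^*$ of dimension $h^0(L)-h^0(A)=5$. We show that $\dim\Theta_z\leq5$.

Let $\Gamma\in|B|$ be a smooth curve, with equation $b$. It has genus $2$ and degree $6$, and it is linearly normal in the $\PP^4$ defined by $bH^0(A)$. There it is cut out by quadrics, since its degree is at least $2g(\Gamma)+2$ \cite[Thm.~4.a.1]{gr1}. These quadrics lift to $I_2$ by Lemma \ref{dec3}(iii). Hence the kernel of
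\[\Theta_z\to H^0(A)^*,\qquad\lambda\mapsto(a\mapsto\lambda(ab)),\]
is the $2$-dimensional affine tangent space of $\Gamma$ at $z$.

Put $B'=B+K$. As $K_{|E}$ and $K_{|E'}$ are nontrivial, $z$ is not a base point of $|B'|$. Take a basis $b_1',b_2'$ of $H^0(B')$ with $b_1'(z)=0$, and $a'\in H^0(A+K)$ with $a'(z)\neq0$. For $n\in H^0(A-B')$ the quadric
\[(nb_1'b)*(a'b_2')-(nb_2'b)*(a'b_1')\]
lies in $I_2$, and its differential at $z$ is a nonzero multiple of $nb_1'b$. So the image of $\Theta_z$ annihilates $b_1'H^0(A-B')$. This subspace has codimension at most $3$ in $H^0(A)$, because $A$ has degree $4$ on a smooth genus $2$ curve of $|B'|$. Therefore $\Theta_z=\TT_z$.

\smallskip
{\it Case $e\geq4$ and $L^2\geq18$.} By symmetry let $z\in E$. Let $s$ be an equation of $E$ and put $L'=L-E$, so that $L'^2\geq12$. Let $G$ be isotropic and $k=G.E$. Then $L'.G\geq e-1$ if $k=1$, and $L'.G\geq kL'^2/6$ in general by \eqref{id}. Thus $\phi(L')=3$, and $L'$ is nef by Lemma \ref{elem}(iii).

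The map $\Sym^2H^0(L')\to H^0(2L')$ is onto, by the argument of \cite[proof of Thm.~1.1(i)]{kl}. Namely, a general $C\in|L'|$ has gonality at least $5$ \cite[Cor.~1.5]{kl1}, hence $\Cliff C\geq3$ \cite[Thm.~1.1]{kl2}. The bundle $L'_{|C}$ is very ample by (F2), and its degree $2g(C)-2$ is at least $2g(C)+1-\Cliff C$. So it is normally generated by \cite[Thm.~1]{gl}, and the assertion lifts to $S$ since $H^1(\O_S)=0$.

Let $\lambda\in\Theta_z$. Then $q\mapsto\lambda(dq_z)$ is a functional $\kappa$ on $H^0(2L)$, and
\[\kappa(sul)=\lambda(su)\,l(z)\quad\text{for }u\in H^0(L'),\ l\in V.\]
So $\kappa$ kills $s^2H^0(2L')$. Hence $w\mapsto\kappa(sw)$ induces a functional on $H^0((L+L')_{|E})$, which kills the image of $H^0(L')\otimes H^0(\I_z(L))$. By (F2), $|L'|$ maps $E$ birationally onto a plane cubic, so $H^0(L')\to H^0(L'_{|E})$ is onto. The pencil $|L_{|E}(-z)|$ is base-point free and $H^1((L'-L)_{|E}(z))=0$. By the pencil trick, the above image is therefore the hyperplane of sections vanishing at $z$.

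It follows that $\lambda(su)=c\,u(z)$ for a constant $c$ and all $u\in H^0(L')$. A tangent vector of $S$ at $z$ transversal to $E$ satisfies such a formula with $c\neq0$. After subtracting a multiple of it, $\lambda$ kills $sH^0(L')$, so it lies in the cone over the plane of $E$. Again $\Theta_z=\TT_z$.

\smallskip
{\it Case $e\geq4$ and $L^2=16$.} Here $e=4$ and $|v|^2=8$. Put $D=L-E-E'$, so that $D^2=4$ and $L.D=10$. We have $\phi(D)=2$, since otherwise Lemma \ref{elem}(i) gives $L.D\geq2\cdot4+3$. As $L$ is not divisible by $2$, the Hodge index theorem shows that a positive class of square at least $4$ has degree at least $9$, with equality only if its square is $4$. By Lemma \ref{elem}(ii), a nodal curve $\Delta$ with $D.\Delta<0$ must therefore be a line with $D.\Delta=-1$ and $E.\Delta=1$, and $D-\Delta$ must be nef. In particular $\Delta$ is unique. If $D$ is nef we put $\Delta=0$. In both cases $D_0=D-\Delta$ is base-point free and $h^0(D)=h^0(D_0)=3$. So the planes $\Pi,\Pi'$ of $E,E'$ are disjoint.

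We claim that $F$ can be chosen nef, with $F\cup F'$ disjoint from $\Delta$. We may assume that $v=(\frac52,\frac12,\dots,\frac12)$. Then $F$ and the $F_w$ with $w=\epsilon_1+\epsilon_k$, $2\leq k\leq8$, are eight isotropic classes of degree $4$, meeting $E$ and each other once. If one of them is not nef, a reflection lowers its degree to $3$. It is then $E+\Delta_1$ for a line $\Delta_1$ with $E.\Delta_1=1$, so $\Delta_1=\Delta$. Thus at least seven are nef. Each nef one, say $G$, has $G.\Delta=0$, because $2\leq D_0.G=2-G.\Delta$. Half-fibres meeting once have no common component, so $\Delta$ lies in a half-fibre of at most one of these classes. This proves the claim.

With this $F$, Proposition \ref{loc} applies to $B$ and to $B+K$. Their base schemes partition the set $Y=(E\cup E')\cap(F\cup F')$ of four points. Subtracting the two expressions \eqref{tau} for $\tau$, we get a functional
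\[\theta(f)=\sum_{z\in Y}\pm\lambda_z(df_z)\]
on $P_3$ that vanishes on $I_3$, that is, a functional on $H^0(3L)$. Let $N=E+E'+\Delta$, a nef divisor, and let $n$ be its equation. As $Y\subset N$, the functional $\theta$ kills $nH^0(D_0)H^0(\I_Y(2L))$.

We have $H^1(\I_Y(L+N))=0$. Indeed $H^1(L+\Delta)=0$, so $H^0(L+N)$ surjects onto the sections over $E\sqcup E'$, and the very ample bundle $L+N$ separates the two points of $Y$ on each of these curves. Since also $H^2(2N)=0$, Lemma \ref{cm} shows that $\theta$ kills $nH^0(\I_Y(3L-N))$.

Write $Y\cap E=\{z,y\}$, and let $l\in V$ vanish on $\TT_z$. As $\Pi\cap\Pi'=\emptyset$ and $z\notin\Delta$, there are linear forms $l_1$ vanishing on $\Pi'\cup\{y\}$ and $l_2$ vanishing on $\Pi'\cup\Delta$, neither of which vanishes at $z$. Then $ll_1l_2\in nH^0(\I_Y(3L-N))$, so
\[0=\theta(l*l_1*l_2)=\pm\lambda_z(l)\,l_1(z)\,l_2(z).\]
Thus $\lambda_z\in\TT_z$. The same argument applies to each point of $Y$, and Step 2 is complete.

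\smallskip
\noindent{\it Step 3: conclusion.}

By Steps 1 and 2, $\dim I_3/V*I_2=m$. By Step 1, the ring $R_T=P/I_T$ is an extension of $R$ by $\bigoplus P_\Pi(-3)$. So it is Cohen--Macaulay of regularity $3$, and $I_T$ is generated in degree at most $4$. In view of Step 2, it remains to exclude generators of degree $4$.

Let $g=\dim V\geq8$ and let $\omega$ be the canonical module of $R_T$. It is an extension of $\bigoplus P_\Pi$ by $\bigoplus_kH^0(K+kL)$. So it vanishes in negative degrees and $\dim\omega_0=m$. By duality,
\[\Tor_1^P(R_T,\CC)_4^*\cong\Tor^P_{g-4}(\omega,\CC)_{g-4}.\]
Green's linear syzygy theorem (\cite{gr2}, \cite[Thm.~7.1]{ei}) gives $\Tor_p^P(\omega,\CC)_p=0$ for all $p\geq\dim\omega_0$, provided that $l\xi\neq0$ for all nonzero $l\in V$ and $\xi\in\omega_0$. Since $g-4\geq m$, it is enough to check this condition.

Suppose that $l\xi=0$ with $l\neq0$. Then $\xi$ vanishes at the generic point of $S$. The module $\omega$ is torsion-free over the reduced ring $R_T$, so $\xi$ is annihilated by the ideal $I_\Omega$ of the union $\Omega$ of the planes. By local duality,
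\[\xi\in\Hom_{R_T}(P/I_\Omega,\omega)_0\cong H^2(\O_\Omega)^*.\]
By Step 1 each plane meets $S$ exactly in its cubic. A line common to two planes would thus give a scheme of length at least $3$ in the intersection of two cubics, which has length at most $1$. So the planes meet in finitely many points, $H^2(\O_\Omega)=0$ and $\xi=0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
If $L^2=10$ and the quadrics cut out a surface, three general ones would meet in a surface of degree $8$ containing $S$, which is absurd. If $L^2=12$, then $S\subset\PP^6$ lies on only $28-25=3$ independent quadrics. In both cases the intersection of the quadrics has dimension at least $3$.

Let $L$ be of conic type and take $A,B$ as in Lemma \ref{dec3}. Let $\Gamma\in|B|$ be a smooth curve, with equation $b$, and let $H\cong\PP^4$ be its span, defined by $bH^0(A)$. Since $|A|$ is base-point free, $H\cap S=\Gamma$. On each plane cubic, $bH^0(A)$ restricts to a space of dimension at least $2$, so $H$ meets its plane only in a point of $Z\subset\Gamma$. Hence $H\cap T=\Gamma$ as sets.

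By Lemma \ref{dec3}(iii), $\dim H^0(A)V<h^0(A+L)=18$. So the restriction of $I_2$ to $H$ has codimension at least $h^0(2L)-17=12$ in the $15$-dimensional space of quadrics of $H$. At most three quadrics of $\PP^4$ cannot cut out $\Gamma$ as a set, because they would define a curve of degree $8$ supported on an irreducible curve of degree $6$. So the quadrics containing $S$ have a common point in $H\setminus T$.
\end{proof}

\begin{rem}
The Koszul property is unaffected by factoring out a regular linear form, so Theorem \ref{main}(i) also holds for the smooth hyperplane sections of $S$. In particular, surfaces of Segre type give projectively normal Prym-canonical curves of genus $9$ whose ring is quadratic but not Koszul. We do not know whether the coordinate ring of $T$ is always Koszul when $\phi(L)=3$ and Theorem \ref{main}(ii) applies.
\end{rem}

\end{document}
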